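# KP line solitons and the Segal–Wilson Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limits of regular line soliton solutions of the KP-II equation whose spectral parameters stay in a fixed interval, with no restriction on the number of phases. The limits form a compact set. Up to a Galilean boost, they are precisely the real Segal–Wilson solutions whose τ-function has no real zeros. In particular, every real regular finite-gap solution, of any genus, is a boosted limit of soliton webs, and so is a large class of radiating solutions. We also prove a sharp amplitude bound for arbitrary regular line soliton solutions. The main tool is a winding number criterion, which extends total nonnegativity to the infinite-dimensional Grassmannian.

## 1 Introduction

The regular line soliton solutions of the Kadomtsev–Petviashvili (KP) II equation are parametrized by real numbers $p_1<\dots<p_M$ and a point of a totally nonnegative Grassmannian [2, 3, 4]. For fixed $M$, much is known about their patterns. Dimakis and Müller-Hoissen [1] showed that the simplest ones evolve along maximal chains of Tamari lattices, and they described general ones qualitatively as superimpositions of these. Plabic graphs give a more detailed picture [3, 5]. Here we let the number of phases grow and ask which waves can be built from line solitons at all. The answer also tells us how high a soliton interaction can become, a question raised in [8].

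The natural setting is the Grassmannian of Segal and Wilson [13]. Its points are certain spaces $W$ of functions on a circle $|k|=R$. Each has a τ-function $\tau_W$ and yields a solution $u_W$ of the KP hierarchy. Solitons, rational solutions and finite-gap solutions all arise in this way, and in general $u_W$ has poles. We call a real point $W$ *regular* if $\tau_W$ has no zeros for real values of the hierarchy times. Our main result, Theorem 4.4, is that the limits of regular line solitons with $-2R\le p_j\le 2R$ are exactly the functions
$$
u_W(x+3R^2t,\,y,\,t)+2R^2,\qquad W \text{ regular}.
$$
This change of $u_W$ is a Galilean boost. Some such boost is needed, because line solitons are nonnegative. Thus total nonnegativity accounts for the absence of poles throughout the Segal–Wilson class, as it does for finitely many phases by the theorem of Kodama and Williams [4].

For the KdV equation, the closure of the set of multi-solitons was studied by Lundina and Marchenko [9] (see also [10, 12]), and Kotani [11] related it to the positivity of τ-functions. That theory rests on the Weyl functions of a self-adjoint operator, which are not available for KP-II. For KP-II, Dubrovin and Natanzon [6] characterized the real regular finite-gap solutions, and Abenda and Grinevich [7] obtained line solitons as their degenerations. Our theorem provides the passage in the opposite direction. The criterion on which it is based is modelled on the description of total nonnegativity by sign changes due to Gantmacher and Krein [14]. The approximating solitons are constructed with the substitution $z=k+1/k$, which Szegő used to relate orthogonal polynomials on a circle and on an interval [15].

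In section 2 we derive estimates for line solitons that do not depend on the number of phases. Section 3 characterizes the regular points of the Grassmannian. The main theorem is proved in section 4 and applied to two classes of solutions in section 5. Section 6 contains concluding remarks. Two auxiliary arguments are placed in appendices.

## 2 The amplitude of regular line soliton solutions

We consider the KP-II equation in the form
$$
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0,\qquad u=2(\log\tau)_{xx}.
$$
Let $a\le p_1<\dots<p_M\le b$ and $\theta(z)=zx+z^2y+z^3t$. The simplest class of line solitons is given by $\tau=\sum_jA_je^{\theta(p_j)}$ with $A_j\ge0$. Here $u/2$ is the variance of a probability distribution on $[a,b]$, so $0\le u\le\frac12(b-a)^2$. The limits within this class are given by $\tau=\int e^{\theta(p)}d\nu(p)$, with a probability measure $\nu$ on $[a,b]$.

For the general class, let $A$ be a real $n\times M$ matrix of rank $n$ whose maximal minors $A_J$ are nonnegative. For a function $h$ on $[a,b]$ we set
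$$
\tau[h]=\det\Big(\sum_{j=1}^MA_{ij}\,p_j^{\,l-1}e^{h(p_j)}\Big)_{i,l=1}^n=\sum_JA_J\,\Delta_J\,e^{X_h(J)} . \tag{2.1}
$$
Here $J$ runs over the $n$-element subsets of $\{1,\dots,M\}$, $\Delta_J$ is the Vandermonde determinant of the $p_j$ with $j\in J$, and $X_h(J)=\sum_{j\in J}h(p_j)$. Clearly $\tau[h]>0$ for real $h$. The function $\tau=\tau[\theta]$ is the Wronskian of the functions $f_i=\sum_jA_{ij}e^{\theta(p_j)}$. We call the corresponding $u$ a *regular line soliton with parameters in $[a,b]$*.

Let $\mathbb E$ and $\mathrm{Var}$ refer to the probability distribution $A_J\Delta_J/\tau[0]$, and write $X$ for $X_h$ with $h(p)=p$. Then $u(0,0,0)=2\,\mathrm{Var}\,X$. Since $X$ may range over an interval of length close to $n(b-a)$, the argument used for the simplest class now loses a factor $n^2$.

We say that a function $\Phi$ is *annihilated* if $\sum_jA_{ij}\Phi(p_j)=0$ for all $i$. Since $\tau\neq0$, there is a unique monic polynomial $P(z)$ of degree $n$, depending on $x,y,t$, such that $e^\theta P$ is annihilated. This condition means $P(\partial_x)f_i=0$ for all $i$. Hence
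$$
P(z)=z^n-(\log\tau)_x\,z^{n-1}+\cdots . \tag{2.2}
$$

**Proposition 2.1.** *Let $\Phi\not\equiv0$ be real analytic on $[a,b]$ and annihilated. Then $\Phi$ has at least $n$ zeros in $[a,b]$, counted with multiplicity.*

*Proof:* Otherwise $\Phi=Qe^h$ on $[a,b]$, with a real function $h$ and a polynomial $Q\ne0$ of degree less than $n$. The coefficients of $Q$ then form a null vector of the matrix in (2.1). This contradicts $\tau[h]>0$. □

**Theorem 2.2.** *Every regular line soliton with parameters in $[a,b]$ satisfies*
$$
0\le u\le\tfrac12(b-a)^2 .
$$

*Proof:* A translation of $(x,y,t)$ only rescales the columns of $A$, so it suffices to consider the origin. There $u=2\,\mathrm{Var}\,X\ge0$.

Differentiating with respect to $x$, we see that both $P$ and $P_1=zP+P_x$ are annihilated at the origin. By Proposition 2.1, all zeros of $P$ lie in $[a,b]$. Moreover, for real $\lambda$ the polynomial $P_1-\lambda P$, of degree $n+1$, has at most one zero outside $[a,b]$. In particular it has no non-real zero.

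Therefore $w=P_1/P$ takes no real value in the upper half-plane. By (2.2) we have $w=z-u/(2z)+O(z^{-2})$, so $w$ maps the upper half-plane into itself. A real rational function with these properties has the form
$$
w(z)=z-\sum_i\frac{c_i}{z-\zeta_i},\qquad c_i>0,\qquad \sum_ic_i=\frac u2 ,
$$
and here $\zeta_i\in[a,b]$.

Let $a'<a$ and $b'>b$. If $w(a')\ge w(b')$, the value $\lambda=w(b')$ would also be attained in $(-\infty,a']$. This would give two zeros of $P_1-\lambda P$ outside $[a,b]$. Hence
$$
0<\frac{w(b')-w(a')}{b'-a'}=1-\sum_i\frac{c_i}{(b'-\zeta_i)(\zeta_i-a')}\le1-\frac{2u}{(b'-a')^2}.
$$
Now let $a'\to a$ and $b'\to b$. □

The bound is attained on the crest of the single soliton with parameters $a,b$. The following consequence of Theorem 2.2 is proved in Appendix A.

**Proposition 2.3.** *If $h$ is a real function on $[a,b]$ with Lipschitz constant $L$, then*
$$
\mathbb E\,e^{X_h-\mathbb EX_h}\le e^{L^2(b-a)^2/8}.
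$$

**Remark 2.4.** Let $\varphi_1,\dots,\varphi_n$ be continuous on $[a,b]$, with $\det\varphi_i(p_j)>0$ whenever $a<p_1<\dots<p_n<b$. We may then replace the sums $\sum_jA_{ij}\Phi(p_j)$ by the integrals $\int_a^b\varphi_i\Phi\,dp$. The function
$$
\tau=\int_{p_1<\dots<p_n}\det\varphi_i(p_j)\prod_{i<j}(p_j-p_i)\prod_je^{\theta(p_j)}\,dp_1\cdots dp_n
$$
is positive, and (2.2) remains valid. We call the resulting $u$ a *continuous line soliton*. Passing to Riemann sums shows that it is a locally uniform limit of regular line solitons with parameters in $[a,b]$.

## 3 Regular points of the Segal–Wilson Grassmannian

Fix $R>0$. Let
$$
B(k,l)=\sum_{i\ge1,\ j\ge0}B_{ij}\,k^{-i}\,l^{-j-1}
$$
be a series with real coefficients that converges for $|k|,|l|>R$. If $q=\sum_jq_jk^j$ is holomorphic in a disc $|k|<\sigma$ with $\sigma>R$, we set
$$
(Bq)(k)=\frac1{2\pi i}\oint B(k,l)\,q(l)\,dl=\sum_{i,j}B_{ij}\,q_j\,k^{-i}.
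$$
The function $q+Bq$ is holomorphic for $R<|k|<\sigma$. Let $W$ be the space of all these functions, and let $\mathrm{Gr}_R$ be the set of all spaces $W$ obtained in this way. It contains every real point of the Segal–Wilson Grassmannian of the circle $|k|=R$ whose τ-function does not vanish at the origin. A function is called *real* if its Laurent coefficients are real.

Let $h$ be holomorphic near the disc $|k|\le R$, and choose $\sigma>R$ such that $h$ is holomorphic near $|k|\le\sigma$. Let $H_+$ and $H_-$ be the closed subspaces of $L^2(|k|=\sigma)$ spanned by the nonnegative and by the negative powers of $k$. Let $\Pi$ be the projection onto $H_+$. On $H_+$ we define
$$
T_h=\Pi\,e^{-h}(1+B),\qquad \tau_W[h]=\det(e^hT_h).
$$
The operator $e^hT_h-1=e^h\Pi e^{-h}B$ is of trace class. The determinant does not depend on $\sigma$, is holomorphic in $h$ and real for real $h$, and satisfies $\tau_W[0]=1$. It is nonzero if and only if $T_h$ is invertible. In that case the *Baker function* is
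$$
\psi=(1+B)T_h^{-1}1=e^h\,(1+m_1k^{-1}+\cdots). \tag{3.1}
$$
For $h=\sum_rt^{(r)}k^r$, with $t^{(1)}=x$, $t^{(2)}=y$, $t^{(3)}=t$, the function
$$
u_W=2(\log\tau_W)_{xx}=-2\,\partial_xm_1 \tag{3.2}
$$
solves the KP hierarchy [13, §§3–5]. When we write $u_W(x,y,t)$, the higher times are set to zero.

We call $W$ *regular* if $\tau_W[h]\ne0$ for all real polynomials $h$, that is, for all real values of the hierarchy times.

**Proposition 3.1.** *For $W\in\mathrm{Gr}_R$ the following are equivalent.*

1. *$W$ is regular.*
2. *$\tau_W[h]\neq0$ for every real $h$ holomorphic near $|k|\le R$.*
3. *Every real $f\in W$ has nonnegative winding number on each circle $|k|=\sigma>R$ in its domain on which it has no zero.*

*Proof:* Clearly (2) implies (1). The converse is shown in Appendix B.

Suppose that a real $f=q+Bq$ has winding number $-m<0$ on $|k|=\sigma$. We may assume $f(\sigma)>0$. Then $k^mf$ has a real logarithm in an annulus around this circle. We split its Laurent series as $h+h_-$ with $h_-\in H_-$. Then $e^{-h}f=k^{-m}e^{h_-}\in H_-$, so $T_hq=0$, and (2) fails.

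Conversely, let $\tau_W[h]=0$ with $h$ real. Then $T_h$ has a real null vector $q\neq0$, so $f=q+Bq=e^hf_-$ with $f_-\in H_-$. The function $f_-$ equals $e^{-h}f$ on the circle, so it extends holomorphically to $|k|>R$. It vanishes at infinity. Hence $f$ has negative winding number on every circle in its domain that avoids its zeros, and (3) fails. □

For $\rho>0$ let $W_\rho=\{f(\rho k):f\in W\}\in\mathrm{Gr}_{R/\rho}$. It is regular if $W$ is, and (3.1) gives
$$
u_{W_\rho}(x,y,t)=\rho^{-2}\,u_W(x/\rho,\ y/\rho^2,\ t/\rho^3). \tag{3.3}
$$
The *dual* $W'$ of $W$ is the point with kernel $B'(k,l)=-B(l,k)$. Directly from the definitions,
$$
\oint fg\,dk=0\qquad\text{for } f\in W,\ g\in W'. \tag{3.4}
$$

**Proposition 3.2.**

1. *If $W$ is regular, then so is $W'$.*
2. *Let $W_\nu\in\mathrm{Gr}_R$ be regular, and let their kernels converge locally uniformly to that of $W$. Then $W$ is regular, and $u_{W_\nu}\to u_W$ locally uniformly on $\mathbb R^3$, together with all derivatives.*

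*Proof:* (1) Let $h$ be real. Since $T_{-h}$ is onto, every $L^2$ function on the circle is the sum of an element of $W$ and an element of $e^{-h}H_-$. A function $g\in W'\cap e^hH_-$ pairs to zero with both summands, so $g=0$. Hence $\tau_{W'}[h]\ne0$.

(2) We have $q+B_\nu q\to q+Bq$ uniformly on circles, so the winding number criterion passes to the limit. The operators $T_h$ converge in norm, uniformly for $(x,y,t)$ in bounded subsets of $\mathbb C^3$. The limit operators are invertible in a complex neighborhood of any compact subset of $\mathbb R^3$. Now use (3.1), (3.2) and Cauchy's estimates. □

## 4 Limits of line soliton solutions

Line solitons obey the scaling (3.3), with $p_j\mapsto p_j/\rho$. We may therefore take $R=1$. The map
$$
z=k+1/k
$$
sends $|k|>1$ onto the complement of $[-2,2]$, and the circle $|k|=\sigma$ onto an ellipse $E_\sigma$. In this section we write
$$
h(k)=(x+3t)\,k+y\,k^2+t\,k^3,
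$$
so that
$$
\theta(z)=h(k)+2y+(x+3t)\,k^{-1}+y\,k^{-2}+t\,k^{-3}. \tag{4.1}
$$
The next observation is used in both directions of the proof.

**Proposition 4.1.** *Let $u$ be a regular or continuous line soliton with parameters in $[-2,2]$. Let $\gamma=z^n(1+O(z^{-1}))$ be holomorphic outside $[-2,2]$ and independent of $x,y,t$. Suppose that, for each $(x,y,t)$ in an open set, there is an annihilated function $\Phi$, holomorphic inside $E_\sigma$, whose $L^2$ boundary values are*
$$
\Phi=\gamma\,e^h\mu,\qquad \mu=1+\mu_1k^{-1}+\cdots\in1+H_- .
$$
*Then $u=2-2\,\partial_x\mu_1$ on this set.*

*Proof:* The function $e^{2y-\theta}\Phi$ inside $E_\sigma$ and the function $\gamma\,e^{h+2y-\theta}\mu$ outside have the same boundary values. Hence they form an entire function of $z$. By (4.1), it behaves at infinity like
$$
z^n+(\gamma_1+\mu_1-x-3t)\,z^{n-1}+\cdots
$$
with a constant $\gamma_1$. So it is a monic polynomial of degree $n$, and it must be the polynomial $P$ of section 2. The assertion follows from (2.2). □

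### 4.1 The first step

We attach a point of $\mathrm{Gr}_1$ to each line soliton, in such a way that the kernel is bounded independently of $n$ and $M$.

**Proposition 4.2.** *Let $u$ be a regular line soliton with parameters in $[-2,2]$. Then there is a regular $W\in\mathrm{Gr}_1$ with*
$$
u(x,y,t)=u_W(x+3t,y,t)+2 .
$$
*Its kernel satisfies $|B(k,l)|\le C_\sigma$ for $|k|,|l|\ge\sigma>1$, where $C_\sigma$ depends only on $\sigma$.*

*Proof:* Let $\pi_j$ be the probability that $j\in J$. Since $\sum_j\pi_j=n$, the function $\gamma(z)=\prod_j(z-p_j)^{\pi_j}$ is single-valued and zero-free outside $[-2,2]$, and $\gamma=z^n(1+O(z^{-1}))$. We set
$$
Y(z,w)=\frac{\gamma(w)}{\gamma(z)}\;\mathbb E\prod_{j\in J}\frac{z-p_j}{w-p_j}.
$$
This function is holomorphic for $z,w$ outside $[-2,2]$, and $Y(z,z)=1$. With $g(p)=\log|z-p|-\log|w-p|$ we have
$$
|Y(z,w)|\le\mathbb E\,e^{X_g-\mathbb EX_g}.
$$
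By Proposition 2.3, $|Y|$ is therefore bounded in terms of the distances of $z$ and $w$ from $[-2,2]$ alone. The bound is uniform at infinity.

With $z=k+1/k$ and $w=l+1/l$, we define $B$ by
$$
\frac1{l-k}+B(k,l)=\frac{Y(z,w)}{w-z}\,\frac{dw}{dl}, \tag{4.2}
$$
that is,
$$
B(k,l)=\frac1{l-k}\Big(Y(z,w)\,\frac{1-l^{-2}}{1-(kl)^{-1}}-1\Big).
$$
The bracket vanishes for $k=l$ and is bounded for $|k|,|l|\ge\sigma$. Hence $B$ is holomorphic for $|k|,|l|>1$ and tends to zero as $k\to\infty$ or $l\to\infty$. Its coefficients are real. The maximum principle, applied on a product of two circles of different radii, gives the stated bound. Let $W\in\mathrm{Gr}_1$ be the corresponding point.

For fixed $w$, the function $z\mapsto\gamma(z)Y(z,w)/(w-z)$ is holomorphic except at $z=w$. We claim that it is annihilated. For $m\in J$ the product $\prod_{j\in J}(p_m-p_j)$ vanishes. For $m\notin J$ we have
$$
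\Delta_J\prod_{j\in J}(p_m-p_j)=(-1)^{\#\{j\in J:\,j>m\}}\,\Delta_{J\cup\{m\}} .
$$
Consequently
$$
\sum_m\frac{A_{im}}{w-p_m}\sum_JA_J\Delta_J\prod_{j\in J}\frac{p_m-p_j}{w-p_j}
=\sum_{|I|=n+1}\frac{\Delta_I}{\prod_{j\in I}(w-p_j)}\sum_{m\in I}(-1)^{\#\{j\in I:\,j>m\}}A_{im}\,A_{I\setminus\{m\}} .
$$
The inner sum on the right is the Laplace expansion of a determinant with a repeated row, so it vanishes. This proves the claim.

By Cauchy's formula and (4.2), every $f=q+Bq\in W$ has the form
$$
f(k)=\frac1{2\pi i}\oint\frac{Y(z,w)}{w-z}\,\frac{dw}{dl}\,q(l)\,dl ,
$$
where the circle of integration encloses $k$. Hence $\gamma f$, as a function of $z$, extends holomorphically across $[-2,2]$ and is annihilated.

If $f\ne0$ is real, then $\gamma f$ has at least $n$ zeros in $[-2,2]$, by Proposition 2.1. Since $\gamma$ has winding number $n$, the winding number of $f$ is nonnegative. By Proposition 3.1, $W$ is regular. Finally, we apply Proposition 4.1 to $\Phi=\gamma\psi$, where $\psi$ is the Baker function (3.1). □

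### 4.2 The second step

Now we start from a regular point and construct line solitons. The winding number criterion for the dual point supplies the required positivity.

**Proposition 4.3.** *Let $W\in\mathrm{Gr}_1$ be regular. Then $u_W(x+3t,y,t)+2$ is a locally uniform limit of regular line solitons with parameters in $[-2,2]$.*

*Proof:* By (3.3), $u_{W_\rho}\to u_W$ locally uniformly as $\rho\downarrow1$. It therefore suffices to treat $W_\rho$ with $\rho>1$. So we may assume that $W$, and by Proposition 3.2 also $W'$, is a regular point of $\mathrm{Gr}_s$ for some $s<1$. After increasing $s$ slightly, we have
$$
|B_{ij}|+|B'_{ij}|\le Cs^{i+j}.
$$

*(a) A space of odd functions.* For large $n$ we look for real functions
$$
F=k^{-n}g,\qquad g=q+B'q\in W',\qquad F(1/k)=-F(k). \tag{4.3}
$$
In terms of the coefficients of $q$, the symmetry condition reads
$$
q_{n+m}=-q_{n-m}\quad(0\le m\le n),\qquad q_{2n+i}=-\sum_{j\ge0}B'_{ij}\,q_j\quad(i\ge1).
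$$
We choose $q_0,\dots,q_{n-1}\in\mathbb R$ freely. The first set of equations then determines $q_n,\dots,q_{2n}$. The second set is a linear fixed point equation for $(q_{2n+i})_{i\ge1}\in\ell^\infty$, with an operator of norm $O(s^{2n})$. For large $n$ it has a unique solution, and this solution satisfies $q_{2n+i}=O(s^i)$.

We thus obtain an $n$-dimensional real space $\mathcal F_n$ of solutions of (4.3). They are holomorphic in $s<|k|<1/s$.

*(b) Counting zeros.* Let $F\in\mathcal F_n$ be nonzero. Choose $s'\in(s,1)$ such that $F$ has no zeros in $s'\le|k|<1$. Since $W'$ is regular, the winding number of $F$ on $|k|=s'$ is at least $-n$. By the symmetry (4.3), its winding number on $|k|=1/s'$ is at most $n$. Hence $F$ has at most $2n$ zeros on the unit circle.

These zeros include $\pm1$ and are symmetric under complex conjugation. So the real function
$$
\varphi(2\cos\vartheta)=-iF(e^{i\vartheta}),\qquad 0\le\vartheta\le\pi,
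$$
has at most $n-1$ zeros in $(-2,2)$.

Let $\varphi_1,\dots,\varphi_n$ correspond to a basis of $\mathcal F_n$. It follows that $\det\varphi_i(p_j)\neq0$ whenever $-2<p_1<\dots<p_n<2$. The set of these tuples is connected, so we may assume that the determinant is positive on it. By Remark 2.4, the $\varphi_i$ define a continuous line soliton $u_n$.

*(c) Annihilated functions.* Fix $\sigma\in(1,1/s)$ and work on the circle $|k|=\sigma$. For $q\in H_+$ let $f=q+Bq$ and
$$
G(k)=k^{n+1}f(k)-k^{-n-1}f(1/k),\qquad \Phi=\frac{G}{k-1/k}.
$$
The function $G$ is holomorphic for $1/\sigma<|k|<\sigma$ and odd under $k\mapsto1/k$. Hence $\Phi$ is a holomorphic function of $z$ inside $E_\sigma$.

Let $F=k^{-n}g\in\mathcal F_n$ and let $\varphi$ be the associated function. With $k=e^{i\vartheta}$, we use the symmetry of $F$ and then (3.4) to obtain
$$
\int_{-2}^2\Phi\,\varphi\,dp=-\frac12\int_0^{2\pi}GF\,d\vartheta=-\int_0^{2\pi}k^{n+1}fF\,d\vartheta=i\oint fg\,dk=0 .
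$$
So $\Phi$ is annihilated. We can write it as
$$
\Phi=\gamma_n\,(1+B-S_n)\,q,\qquad \gamma_n=\frac{k^{n+1}}{k-1/k},\qquad (S_nq)(k)=k^{-2n-2}f(1/k).
$$
Here $\gamma_n=z^n(1+O(z^{-2}))$. The values of $f$ on $|k|=1/\sigma$ are bounded by a constant multiple of $\|q\|$. Therefore $\|S_n\|=O(\sigma^{-2n})$.

*(d) Convergence.* Let $K\subset\mathbb R^3$ be compact. Since $W$ is regular, $T_h$ has a uniformly bounded inverse for $(x,y,t)$ in some bounded complex neighborhood of $K$. For large $n$, the equation
$$
\Pi\,e^{-h}(1+B-S_n)\,q=1
$$
thus has a unique solution there, and it converges uniformly to $T_h^{-1}1$ as $n\to\infty$.

For this $q$ we have $\Phi=\gamma_ne^h\mu^{(n)}$ with $\mu^{(n)}\in1+H_-$. The coefficient $\mu^{(n)}_1$ converges uniformly to the coefficient $m_1$ in (3.1). By Proposition 4.1, Cauchy's estimates and (3.2),
$$
u_n=2-2\,\partial_x\mu_1^{(n)}\ \longrightarrow\ 2+u_W(x+3t,y,t)
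$$
uniformly on $K$. By Remark 2.4, each $u_n$ is in turn a limit of regular line solitons with parameters in $[-2,2]$. □

Combining the two steps, we obtain our main result.

**Theorem 4.4.** *Let $R>0$. A function $u$ on $\mathbb R^3$ is a locally uniform limit of regular line solitons with parameters in $[-2R,2R]$ if and only if*
$$
u(x,y,t)=u_W(x+3R^2t,\,y,\,t)+2R^2 \tag{4.4}
$$
*with a regular $W\in\mathrm{Gr}_R$. These functions form a compact subset of $C^\infty(\mathbb R^3)$. In particular, every sequence of such line solitons has a subsequence that converges, with all derivatives, to a solution of the form (4.4).*

*Proof:* Let $R=1$. By Proposition 4.3, each function (4.4) is a limit of the stated kind.

Conversely, take any sequence of regular line solitons with parameters in $[-2,2]$. Their kernels, given by Proposition 4.2, are locally uniformly bounded. By Montel's theorem a subsequence of the kernels converges. By Proposition 3.2 the limit defines a regular $W$, and the corresponding solitons converge in $C^\infty(\mathbb R^3)$ to (4.4).

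So the set of solitons is precompact in $C^\infty(\mathbb R^3)$, and its closure is the set of functions (4.4). The case of general $R$ follows from (3.3). □

An arbitrary parameter interval is reduced to a symmetric one by the shift $p_j\mapsto p_j+c$. This amounts to the symmetry $(x,y,t)\mapsto(x+2cy+3c^2t,\,y+3ct,\,t)$ of the KP equation.

**Corollary 4.5.** *Every regular $W\in\mathrm{Gr}_R$ satisfies*
$$
-2R^2\le u_W\le6R^2,
$$
*and both bounds are sharp. Each derivative of $u_W$ is bounded on $\mathbb R^3$ by a constant that depends only on $R$ and on the order of the derivative.*

*Proof:* Theorems 2.2 and 4.4 give $0\le u\le8R^2$ for the function (4.4). The zero solution and the single soliton with parameters $\pm2R$ attain these bounds. The statement about derivatives follows from compactness, since the set of functions (4.4) is invariant under translations. □

## 5 On the general class of limit solutions

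The winding number criterion is easy to verify in concrete situations. We give three examples.

**Example 5.1.** The kernel $B=0$ gives $u_W=0$. For $R=1$, the space $\mathcal F_n$ is spanned by the functions $k^m-k^{-m}$ with $1\le m\le n$. The τ-function of $u_n$ is then, up to a constant factor, the $n\times n$ Hankel determinant of the moments of $\sqrt{4-p^2}\,e^{\theta(p)}dp$. These solutions converge to the constant $2$. Thus the background in (4.4) is itself made of solitons.

**Example 5.2.** Let $\Gamma$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution that has $g+1$ fixed ovals. Let $1/k$ be a real local parameter at a point of the first oval, defined on a disc $|k|>R$ that meets no other oval. Let the divisor $D$ consist of one point on each of the other ovals. These are the data of the real regular finite-gap solutions of KP-II [6].

The associated space $W$ consists of the functions on annuli $R<|k|<\sigma$ that extend meromorphically to the complement of the disc, with at most simple poles at $D$. It is a point of index zero in the Segal–Wilson Grassmannian [13, §6].

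We use the classical count of zeros on ovals. A real $f\in W$ changes sign an even number of times along each oval. So if $f$ has a pole at a point of $D$, it has a zero on the same oval. Its winding number is the number of zeros minus the number of poles, and hence is nonnegative. In particular $W\cap H_-=\{0\}$, so that $W\in\mathrm{Gr}_R$, and $W$ is regular.

By Theorem 4.4, *every such finite-gap solution, of any genus, becomes a limit of regular line solitons after the boost (4.4).*

**Example 5.3.** Let $\beta$ be a bounded measurable function that vanishes for $|k|>R$ and satisfies $\beta(\bar k)=\overline{\beta(k)}$. No smallness is assumed. Consider the equation
$$
\partial_{\bar k}f(k)=\beta(k)\,f(\bar k). \tag{5.1}
$$
Its solution space is invariant under $f(k)\mapsto\overline{f(\bar k)}$, and a solution fixed by this map satisfies $\partial_{\bar k}f=\beta\bar f$. By the similarity principle [17], such a solution has the form $e^{\chi}f_0$, with $f_0$ holomorphic and $\chi$ bounded and continuous. Hence its winding numbers are nonnegative. If it is defined on the whole plane and vanishes at infinity, then it is zero.

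The operator
$$
(\mathcal Kf)(k)=\frac1\pi\int\frac{\beta(l)\,f(\bar l)}{k-l}\,d^2l
$$
is compact on the continuous functions on $|k|\le R$. By the preceding observation, $1-\mathcal K$ is injective and hence invertible. So the solutions $f=q+\mathcal Kf$ of (5.1) define a point $W\in\mathrm{Gr}_R$. Its kernel $B(\cdot,l)$ is obtained by applying $\mathcal K(1-\mathcal K)^{-1}$ to $k\mapsto1/(l-k)$. By Proposition 3.1, $W$ is regular.

With $h=xk+yk^2+tk^3$, the function $m=e^{-h}\psi$ satisfies
$$
\partial_{\bar k}m(k)=\beta(k)\,e^{h(\bar k)-h(k)}\,m(\bar k),\qquad m(\infty)=1 .
$$
This is the $\bar\partial$-problem by which the inverse scattering method produces the soliton-free, radiating solutions of KP-II [16]. By Theorem 4.4, *all its solutions with bounded, compactly supported data are boosted limits of regular line solitons.*

## 6 Summary and conclusions

We have described the closure of the set of regular KP-II line solitons with parameters in a bounded interval. The simplest class, whose tropical evolution is governed by Tamari lattices, has only the limits $\tau=\int e^{\theta}d\nu$. The general class is much larger: up to a boost, it is dense in the set of all regular real Segal–Wilson solutions. Nevertheless, both classes obey the same sharp amplitude bound. Large waves can be produced only by a wide spread of the parameters $p_j$, and adding further phases inside a given interval does not raise the bound.

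The compactness in Theorem 4.4 also has a consequence for random ensembles. Any sequence of probability distributions on regular line solitons with parameters in a fixed interval has a weakly convergent subsequence. Its limit is carried by exact solutions of the form (4.4). This provides a state space for two-dimensional soliton gases, including resonant ones.

Regularity in this work refers to all flows of the hierarchy. We have not shown that the absence of poles for real $x,y,t$ alone implies it, as is known for finitely many generic real phases [4]. It would also be interesting to determine the soliton graphs of the approximants constructed in section 4.2, and to see how their transitions combine into a periodic or a radiating wave.

## Appendix A: Proof of Proposition 2.3

If we multiply $A$ from the right by the totally positive matrix $(e^{-(i-j)^2/\varepsilon})$, all its maximal minors become positive. We recover $A$ as $\varepsilon\to0$. So we may assume $A_J>0$ for all $J$.

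The $n$-element subsets form a distributive lattice under the componentwise order. Let $i+1<j$, and let $S$ be an $(n-2)$-element set disjoint from $\{i,i+1,j,j+1\}$. The three-term Plücker relation gives
$$
A_{S,i,j}\,A_{S,i+1,j+1}=A_{S,i,i+1}\,A_{S,j,j+1}+A_{S,i,j+1}\,A_{S,i+1,j}\ \ge\ A_{S,i,j+1}\,A_{S,i+1,j}.
$$
The same inequality holds for the $\Delta_J$, which are the maximal minors of a Vandermonde matrix. Thus $\log(A_J\Delta_J)$ is supermodular on each covering square of the lattice, and hence on the whole lattice.

By the FKG inequality [18], any two increasing functions of $J$ then have nonnegative covariance. The functions $LX+X_h$ and $LX-X_h$ are both increasing. Together with Theorem 2.2, this yields
$$
\mathrm{Var}\,X_h\le L^2\,\mathrm{Var}\,X\le L^2(b-a)^2/4 .
$$

For real $\lambda$, tilting the distribution by $e^{\lambda X_h}$ only rescales the columns of $A$. So the same bound holds for the variance of $X_h$ in the tilted distribution. This variance is the second derivative of
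$$
\lambda\mapsto\log\mathbb E\,e^{\lambda(X_h-\mathbb EX_h)},
$$
a function that vanishes at $\lambda=0$ together with its first derivative. Integrating twice up to $\lambda=1$ proves the proposition. □

## Appendix B: Finitely many times

We prove that (1) implies (2) in Proposition 3.1. Suppose that $\tau_W[h_0]=0$ for a real $h_0$. The function
$$
(t^{(1)},t^{(2)},\dots)\mapsto\tau_W\Big[h_0+\sum_rt^{(r)}k^r\Big]
$$
is a τ-function of the point $e^{-h_0}W$ of the Segal–Wilson Grassmannian. We assign the weight $r$ to $t^{(r)}$. By [13, §8], the expansion of such a function in Schur functions has a single term of lowest weight, say $c\,s_\lambda$ with $c\ne0$. Here $c$ is real, and $\lambda\neq\emptyset$ because $\tau_W[h_0]=0$.

Let $r$ be the largest hook length of $\lambda$. By the Murnaghan–Nakayama rule, $\partial s_\lambda/\partial t^{(r)}=\pm s_\mu$, where $\mu$ is obtained from $\lambda$ by removing its unique rim hook of length $r$. The partition $\mu$ has no hook of length $r$. Hence $s_\lambda$ has degree exactly one in $t^{(r)}$, and so it takes both signs.

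Choose finitely many real times at which $c\,s_\lambda<0$, and replace each $t^{(j)}$ by $\varepsilon^jt^{(j)}$ with small $\varepsilon>0$. This gives a real $h_1$ with $\tau_W[h_1]<0$. A sufficiently long Taylor polynomial $h_2$ of $h_1$ still satisfies $\tau_W[h_2]<0$. Since $\tau_W[0]=1$, some real multiple of $h_2$ is a zero of $\tau_W$. Therefore $W$ is not regular. □

## References

[1] A. Dimakis and F. Müller-Hoissen, KP line solitons and Tamari lattices, *J. Phys. A* **44** (2011) 025203.

[2] S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, *J. Phys. A* **41** (2008) 275209.

[3] Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian, *Invent. Math.* **198** (2014) 637–699.

[4] Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, *Adv. Math.* **244** (2013) 979–1032.

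[5] R. Karpman and Y. Kodama, Triangulations and soliton graphs for totally positive Grassmannian, arXiv:1808.01587.

[6] B. A. Dubrovin and S. M. Natanzon, Real theta-function solutions of the Kadomtsev–Petviashvili equation, *Math. USSR Izv.* **32** (1989) 269–288.

[7] S. Abenda and P. G. Grinevich, Reducible M-curves for Le-networks in the totally-nonnegative Grassmannian and KP-II multiline solitons, arXiv:1805.05641.

[8] G. Biondini, K. Maruno, M. Oikawa and H. Tsuji, Soliton interactions of the Kadomtsev–Petviashvili equation and generation of large-amplitude water waves, arXiv:0903.5279.

[9] V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What is Integrability?*, Springer (1991) 273–318.

[10] F. Gesztesy, W. Karwowski and Z. Zhao, Limits of soliton solutions, *Duke Math. J.* **68** (1992) 101–150.

[11] S. Kotani, Construction of KdV flow I. τ-function via Weyl function, *J. Math. Phys. Anal. Geom.* **14** (2018) 297–335.

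[12] S. Dyachenko, D. Zakharov and V. Zakharov, Primitive potentials and bounded solutions of the KdV equation, *Physica D* **333** (2016) 148–156.

[13] G. Segal and G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* **61** (1985) 5–65.

[14] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea (2002).

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS (1975), §11.5.

[16] M. J. Ablowitz, D. Bar Yaacov and A. S. Fokas, On the inverse scattering transform for the Kadomtsev–Petviashvili equation, *Stud. Appl. Math.* **69** (1983) 135–143.

[17] I. N. Vekua, *Generalized Analytic Functions*, Pergamon (1962).

[18] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, *Commun. Math. Phys.* **22** (1971) 89–103.
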